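\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wh}{\widehat}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Soft}{\operatorname{Soft}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{defidis}[lem]{Definition and Discussion}
\newtheorem{probl}[lem]{Problem}

\begin{document}

\title[Riesz cones with universal intervals]{Simple Riesz cones on prescribed groups having universal intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
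We determine when the positive cone of a torsion-free simple ordered group $G$ of finite rank, which is not Riesz, extends to a simple Riesz cone on a prescribed group between $G$ and $G\otimes\Q$. For $G$ of any countable rank, we prove that some such group admits an extension if and only if $G$ is not divisible and its state space is a Choquet simplex. In both cases the new cone can be chosen so that its unbounded intervals contain a copy of every countable ordered semigroup that is not ruled out by simplicity. Finally, we realize the semigroup of soft intervals of any countable non-atomic simple Riesz group with a unique state on every non-cyclic subgroup of $\Q$.
\end{abstract}

\maketitle

\section*{Introduction}

The intervals of a simple Riesz group record how far its order is from being determined by states. If the group is unperforated, an interval on which the states are uniformly unbounded is the whole positive cone. In the presence of perforation there may be other unbounded intervals. They are relevant to K-Theory because intervals describe the projections in multiplier algebras of $C^*$-algebras with real rank zero and stable rank one (see \cite{K0Good}, \cite{Perera}).

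Examples have usually come from embedding theorems. Answering a question of Goodearl, Wehrung proved that every torsion-free simple ordered group $G$ embeds into a torsion-free simple Riesz group $H$ \cite[Corollary 3.12]{Whr3}. In his construction $H/G$ is torsion-free, so it does not stay inside the divisible hull. He obtained in this way a proper interval whose double is the positive cone, and asked whether this can happen in rank one \cite[Problem 3.15]{Whr3}. Pardo, who had already constructed strictly perforated Riesz cones on all dense subgroups of $\Q$ in \cite{P1}, gave a positive answer in \cite{P2}. Ortus, Pardo and Perera then showed that a simple group of rank one which is not Riesz embeds into a simple Riesz group of rank one exactly when it is not isomorphic to $\Q$ \cite[Theorem 1.4]{OPP}. Their larger group is obtained by adjoining denominators coprime with the existing ones. They also constructed, in one group of rank one, intervals that first fill the cone after $q_n$ additions, for pairwise coprime integers $q_n$, and an unbounded interval that never does \cite[Theorems 5.2 and 6.1]{OPP}. To our knowledge these are the strongest results of their kind. Later work has dealt mostly with conditions that exclude such intervals, like the corona factorization property \cite{OPR}.

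We improve both the embedding theorem and the examples of \cite{OPP}. Let $G$ be a torsion-free simple ordered group which is not Riesz. To each group $H$ between $G$ and $G\otimes\Q$ we attach a number $\delta(G,H)$, which measures how small the elements of $H$ of large order modulo $G$ can be. Our main result, Theorem~\ref{main}, is that \emph{if $G$ has finite rank, then $G^+$ extends to a simple Riesz cone on $H$ if and only if $H$ has strict interpolation and $\delta(G,H)=0$}. In any countable rank we prove that \emph{$G$ embeds into a simple Riesz group with the same divisible hull if and only if $G$ is not divisible and its state space is a Choquet simplex} (Theorem~\ref{hull}). The rank one case of this statement is \cite[Theorem 1.4]{OPP}, and we can take the larger group to be $\Q$ itself. We also list the pairs $G\subseteq H\subseteq\Q$ for which every simple cone extends. Infinite index turns out not to be enough. The obstructions are found in Section~1, the inductive step is prepared in Section~2, and the embedding results are proved in Section~3.

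In Section~4 we show that all these cones are as wild as a countable semigroup can detect. In any simple group, the multiples of an unbounded interval exhaust the cone. We prove that \emph{every countable positively ordered semigroup that satisfies the corresponding condition embeds into the unbounded intervals of each one of the cones we construct}. The examples of \cite{OPP} correspond to cyclic semigroups. Section~5 gives a general answer to Wehrung's question: \emph{the semigroup of soft intervals of any countable non-atomic simple Riesz group with a unique state is isomorphic to that of a simple Riesz cone on any given non-cyclic subgroup of $\Q$}. Section~6 indicates what remains open.

Several ideas are borrowed. Closing a cone under solutions of finite systems is the method of \cite{Whr3}. Adjoining roots so that the old order is preserved is the mechanism behind \cite[Lemma 2.3]{P2} and \cite{OPP}. The argument in Section~4 is a construction by finite conditions, as in model-theoretic forcing \cite{Hodges}, and the topology used in Section~5 is the open-interval topology of \cite{LM}.

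Our general reference is \cite{POAG}. All groups are abelian, and an \emph{ordered group} is a partially ordered one. We write $x<y$ if $x\leq y$ and $x\neq y$, and $x\prec y$ if $n(y-x)>0$ for some $n$ in $\N=\{1,2,\dots\}$. For group elements, $|x|\leq e$ abbreviates $-e\leq x\leq e$. An ordered group $G$ is \emph{simple} if $G^+\neq\{0\}$ and every $x>0$ is an order-unit. In that case, $0\prec x$ if and only if $s(x)>0$ for every $s$ in the state space $S(G,u)$ \cite[Theorem 4.12]{POAG}. The group is \emph{Riesz} if, whenever $a_i\leq b_j$ for $i,j=1,2$, some $c$ satisfies $a_i\leq c\leq b_j$ for all $i,j$. This is equivalent to Riesz decomposition, and to refinement in $G^+$. A \emph{Riesz cone} on a group will always be one that makes it a simple Riesz group. A cone $H^+$ \emph{extends} the cone of a subgroup $G$ if $H^+\cap G=G^+$.

\section{Obstructions to embedding}

In this section we find two conditions that every Riesz extension has to satisfy. Both come from approximate divisibility. We begin with a standard fact.

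\begin{lem}\label{small}
Let $K$ be a simple Riesz group. Then $[0,e]$ generates $K$ for every $e>0$. Moreover, either $K\cong(\Z,\Z^+)$, or for all $x_1,\dots,x_r>0$ and $n$ in $\N$ there is $e>0$ with $ne<x_i$ for all $i$.
\end{lem}

\begin{proof}
Let $e>0$. Every positive element lies below a multiple of $e$, so it is a sum of elements of $[0,e]$. This proves the first assertion. It also shows that any two non-zero positive elements have a common lower bound which is $>0$, and that $K^+=\Z^+e$ if $e$ is minimal in $K^+\setminus\{0\}$. If there is no minimal element, each $x>0$ is a sum of two non-zero positive elements, whence $2e\leq x$ for some $e>0$. Now iterate.
\end{proof}

In the second case $K$ is called \emph{non-atomic}. We shall use \cite[Lemma 1.9]{Whr} in the following form: if $0\leq a\leq ne$ in a Riesz group and $e\geq0$, then there are $c_0,\dots,c_n\geq0$ with
\begin{equation}\label{wehrung}
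e=\sum_{k=0}^n c_k\,,\qquad a=\sum_{k=0}^n kc_k\,.
\end{equation}
Approximate divisibility is well known (see \cite[Section 3]{OPR}). The next lemma also bounds the quotient.

\begin{lem}\label{division}
Let $K$ be a non-atomic simple Riesz group, let $n\in\N$, and let $d>0$ in $K$. For every $x$ in $K$ there is $y$ with $|x-ny|\leq d$. If $|x|\leq ne$, where $e>0$, then $y$ can be chosen with $|y|\leq e$.
\end{lem}

\begin{proof}
Choose $d',e'>0$ with $n(n+1)d'\leq d$ and $ne'\leq d'$. Any $c\geq0$ lies below a multiple of $e'$, so by \eqref{wehrung} we can write $c=\sum kc_k'$ with $c_k'\geq0$ and $\sum c_k'=e'$. The positive element $y'=\sum\lfloor k/n\rfloor c_k'$ then satisfies $0\leq c-ny'\leq d'$.

Since $|x|\leq ne$ holds for some $e>0$, it suffices to prove the last assertion. Applying \eqref{wehrung} to $0\leq x+ne\leq2ne$, we get $x=\sum_{k=-n}^nkc_k$ with $c_k\geq0$ and $\sum c_k=e$. Take $y_k\geq0$ with $0\leq c_k-ny_k\leq d'$, and put $y=\sum ky_k$. Then $|y|\leq\sum ny_k\leq e$ and $|x-ny|\leq n(n+1)d'\leq d$.
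\end{proof}

\begin{defidis}\label{setup}
Until the end of Section~3, $G$ is a torsion-free simple ordered group, $u>0$ is a fixed element of $G$, and $V=G\otimes\Q$. For $x,y$ in $V$, write $x\prec y$ if $n(y-x)\in G^+\setminus\{0\}$ for some $n$ in $\N$. This is a strict partial order, invariant under translations and under multiplication by positive rationals. Every element of $V$ lies strictly between two integer multiples of $u$.

An \emph{extension} of $G$ is a group $L$ with $G\subseteq L\subseteq V$, together with a submonoid $L^+$ that generates $L$ and satisfies $L^+\cap G=G^+$. Each non-zero element of $L^+$ has a multiple in $G^+\setminus\{0\}$. Hence $L$ is a simple ordered group, and it induces the same relation $\prec$ on $V$. We write $\leq_L$ for its order.

Let $H$ be a group with $G\subseteq H\subseteq V$. We say that $H$ has \emph{strict interpolation} if, whenever $a_i\prec b_j$ in $H$ for $i,j=1,2$, there is $c$ in $H$ with $a_i\prec c\prec b_j$ for all $i,j$. For an extension $L\subseteq H$, define
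\[
\delta(L,H)=\inf\frac mN\,,
\]
where the infimum runs over all $m,N$ in $\N$ for which some $h$ in $H$ has order exactly $N$ modulo $L$ and satisfies $|Nh|\leq_L mu$. Whether this number vanishes does not depend on $u$. Notice that neither notion refers to a cone on $H$.

In rank one we may assume that $V=\Q$ and $G^+\subseteq\Q^+$. Then $\prec$ is the usual order, and $H$ has strict interpolation exactly when it is not cyclic. Conversely, every non-zero submonoid of $\Q^+$ is a simple cone on the group that it generates.
\end{defidis}

\begin{prop}\label{necessary}
Suppose that $G$ is not Riesz and that $H$ is an extension of $G$ which is Riesz. Then $H$ has strict interpolation and $\delta(G,H)=0$.
\end{prop}

\begin{proof}
The group $H$ is non-atomic, as otherwise $G$ would be totally ordered.

Let $a_i\prec b_j$ in $H$. Choose $n$ with $n(b_j-a_i)>0$ for all $i,j$, and $d>0$ with $4d\leq n(b_j-a_i)$ for all $i,j$. There is $c$ with $na_i+2d\leq c\leq nb_j-2d$, and Lemma~\ref{division} gives $y$ with $|c-ny|\leq d$. Then $na_i<ny<nb_j$, so $a_i\prec y\prec b_j$.

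Assume now that $\delta=\delta(G,H)>0$. Choose an integer $M>2/\delta$ and $e>0$ in $H$ with $Me\leq u$. If $h\in[0,e]$ has order $N$ modulo $G$, then $0\leq Nh\leq\lceil N/M\rceil u$ in $H$, and hence in $G$. Thus $\delta\leq1/M+1/N$, so that $N<2/\delta$. Since $[0,e]$ generates $H$, there is $n$ in $\N$ with $nH\subseteq G$.

Let $a_i\leq b_j$ in $G$ for $i,j=1,2$. If some $a_i$ equals some $b_j$, that element interpolates. Otherwise choose $d>0$ in $H$ with $2d\leq b_j-a_i$ for all $i,j$. Take $c$ in $H$ with $a_i+d\leq c\leq b_j-d$, and $y$ in $H$ with $|c-ny|\leq d$. Then $ny$ belongs to $G$ and interpolates. So $G$ is Riesz, a contradiction.
\end{proof}

\section{Adjoining one element}

This section contains the inductive step of our construction. The point is that an element which is small and has large order modulo $L$ behaves like a free generator over $L$. First we check that elements can always be adjoined in some way.

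\begin{lem}\label{enlarge}
If $L$ is an extension of $G$ and $x\in V$, then $L+\Z x$ has a cone that makes it an extension of $L$.
\end{lem}

\begin{proof}
Let $n$ be the order of $x$ modulo $L$, and choose $k$ so that $w=x+ku$ satisfies $nw\in L^+$. The monoid $L^++\Z^+w$ generates $L+\Z x$. If $p\in L^+$, $j\geq0$ and $p+jw\in L$, then $n\mid j$, so $p+jw\in L^+$.
\end{proof}

\begin{prop}\label{step}
Let $L\subseteq H$ be an extension of $G$ with $\delta(L,H)=0$. Let $A,B,F$ be finite subsets of $L$, with $A\neq\emptyset$ and $a\leq_L b$ for all $a$ in $A$ and $b$ in $B$. Let $k_0\in\N$, and let $c\in L$ satisfy $a\prec c$ for all $a$ in $A$ and $c\prec b$ for all $b$ in $B$. Then there are $z$ in $H$ and a cone $P$ that makes $L+\Z z$ an extension of $L$, such that:
\begin{enumerate}
\item $c-u\prec z$, and $z-a,\ b-z\in P$ for all $a$ in $A$ and $b$ in $B$.
\item If $f\in F$, $1\leq k\leq k_0$ and $f+kz\in P$, then $f+a_1+\dots+a_k\in L^+$ for some, not necessarily distinct, $a_1,\dots,a_k$ in $A$.
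\end{enumerate}
\end{prop}

\begin{proof}
Put $W=\{c-a\mid a\in A\}\cup\{b-c\mid b\in B\}$. Choose $M$ in $\N$ with $Mw\geq_Lu$ for all $w$ in $W$. Choose $\kappa$ in $\N$ with $rw\geq_L-\kappa u$ for all $w$ in $W$ and $0\leq r<M$, and set $C=(\kappa+1)\operatorname{card}W$. Grouping equal terms in blocks of length $M$, we see that for any $w_1,\dots,w_t$ in $W$,
\begin{equation}\label{conductor}
w_1+\dots+w_t\geq_L ju\quad\text{for some integer }j\geq t/M-C\,.
\end{equation}
Choose also $R$ in $\N$ with $f+k(c+u)\prec Ru$ for all $f$ in $F$ and $1\leq k\leq k_0$.

Since $\delta(L,H)=0$, there is $h$ in $H$, of order $N$ modulo $L$, with $|Nh|\leq_Lmu$, where $m\geq1$ and $m/N<1/(2M(C+R)+k_0)$. In particular,
\[
N>2M(C+R)+k_0\,,\qquad \frac mN<\frac1{2M}\,,\qquad \pm h\prec\frac u{2M}\,.
\]
Let $z=c+h$, and let $P$ be the monoid generated by $L^+$ and the elements $z-a$ and $b-z$. Then $P$ generates $L+\Z z$, and (i) holds. Since $(z-a)+(b-z)\in L^+$, every element of $P$ has the form
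\begin{equation}\label{normal}
p+w_1+\dots+w_t+\sigma th\,,
\end{equation}
where $p\in L^+$, $t\geq0$, $\sigma=\pm1$ and $w_i\in W$. Here, if $\sigma=1$, each $w_i$ is of the form $c-a_i$ with $a_i$ in $A$.

We claim that $P\cap L=L^+$. If the element \eqref{normal} belongs to $L$, then $t=qN$ for some $q\geq0$, and we may assume that $q\geq1$. Then $\sigma th\geq_L-qmu$. By \eqref{conductor}, the element is $\geq_L(j-qm)u$, where
\[
j-qm\geq\frac{qN}M-C-\frac{qN}{2M}\geq\frac N{2M}-C>0\,.
\]
This proves the claim.

To prove (ii), write $f+kz$ in the form \eqref{normal}. Reducing modulo $L$, we get $\sigma t\equiv k\pmod N$. If $\sigma t\neq k$, then $t\geq N-k_0>2MR$. Each $w_i+\sigma h$ is $\succ u/(2M)$, so that $f+kz\succ Ru$. This is impossible, because $f+kz\prec f+k(c+u)\prec Ru$. Hence $\sigma=1$ and $t=k$. Then $f+kz=p+kz-(a_1+\dots+a_k)$, that is, $f+a_1+\dots+a_k=p\in L^+$.
\end{proof}

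In order to repeat this step, we need the hypothesis on $\delta$ to survive it.

\begin{lem}\label{inherit}
Suppose that $G$ has finite rank and $\delta(G,H)=0$. Then $\delta(L,H)=0$ for every extension $L\subseteq H$ such that $L/G$ is finite.
\end{lem}

\begin{proof}
Assume first that all primary components of $H/G$ are finite. Let $R$ be the product of the orders of those that correspond to the primes dividing $[L:G]$. Let $h\in H$ have order $N$ modulo $G$, with $|Nh|\leq_Gmu$, and put $g=\gcd(N,R)$. The order of $Rh$ modulo $G$ is $N/g$. It is coprime with $[L:G]$, so it is also the order of $Rh$ modulo $L$. As $|(N/g)Rh|\leq_L(R/g)mu$, we get $\delta(L,H)\leq Rm/N$. Hence $\delta(L,H)=0$.

Assume now that the $p$-component of $H/G$, and hence that of $H/L$, is infinite. Let $r$ be the rank of $G$, and take a subgroup $\Lambda\cong\Z^r$ of $L$. The $p$-component of $H/\Lambda$ embeds into $\Z(p^\infty)^r$, so it is a direct sum of a finite group and finitely many copies of $\Z(p^\infty)$ \cite[Theorem 25.1]{Fuchs}. It maps onto the $p$-component of $H/L$. Thus one of these copies, say $D/\Lambda$, is not contained in $L/\Lambda$. Its proper subgroups are finite, so $\Lambda'=D\cap L$ is free of rank $r$ and has infinite index in $D$.

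Let $e_1,\dots,e_r$ be a basis of $\Lambda'$, and choose $\kappa$ in $\N$ with $|e_i|\leq_L\kappa u$ for all $i$. The infinite subgroup $D/\Lambda'$ of the torus $(V\otimes\R)/\Lambda'$ accumulates at zero. So, given $\varepsilon>0$, there is a non-zero $h=\sum\alpha_ie_i$ in $D$ with $\sum|\alpha_i|<\varepsilon$. If $N$ is its order modulo $L$, then $Nh\in\Lambda'$, so all the $N\alpha_i$ are integers. Therefore $|Nh|\leq_Lmu$ for $m=\kappa\sum|N\alpha_i|$, and $m/N<\kappa\varepsilon$.
\end{proof}

\section{Embedding results}

We now iterate Proposition~\ref{step}. Besides interpolation, this yields the following property, which will be the source of all the intervals in Section~4.

\begin{defi}\label{free}
Let $H$ be a torsion-free simple ordered group, let $A\neq\emptyset$ and $F$ be finite subsets of $H$, and let $k_0\in\N$. An upper bound $z$ of $A$ is \emph{free for $(F,k_0)$} if, for all $f$ in $F$ and all integers $k$ with $|k|\leq k_0$, the inequality $f+kz\geq0$ implies that $k\geq0$ and that $f+a_1+\dots+a_k\geq0$ for some $a_1,\dots,a_k$ in $A$. We say that $H$ \emph{has free upper bounds} if, for all such $A$, $F$, $k_0$ and all $g$ in $H$, there is such a $z$ with $g\prec z$.
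\end{defi}

\begin{prop}\label{limit}
Let $G$ be countable, and let $H$ be a group between $G$ and $V$ with strict interpolation. Suppose that $\delta(L,H)=0$ for every extension $L\subseteq H$ with $L/G$ finite. Then $G^+$ extends to a Riesz cone on $H$ that has free upper bounds.
\end{prop}

\begin{proof}
Form a sequence in which each quadruple $(a_1,a_2,b_1,b_2)$ of elements of $H$, and each tuple $(A,F,k_0,g)$ as in Definition~\ref{free}, occurs infinitely often. We construct groups $G=L_0\subseteq L_1\subseteq\cdots$ inside $H$, each one an extension of the previous one and of finite index over it. At stage $n$, first use Lemma~\ref{enlarge} to adjoin to $L_n$ the finitely many elements of $H$ that appear in the $n$-th term. Call the result $L$.

Suppose that the term is $(a_1,a_2,b_1,b_2)$. If $a_i<_Lb_j$ for all $i,j$, choose $c$ in $H$ with $a_i\prec c\prec b_j$ and adjoin it by Lemma~\ref{enlarge}. Then Proposition~\ref{step} gives an extension $L_{n+1}$ that contains an interpolant. Otherwise put $L_{n+1}=L$.

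Suppose that the term is $(A,F,k_0,g)$. Let $c$ be a multiple of $u$ such that $x\prec c-u$ for all $x$ in $A\cup F\cup\{0,g\}$. Let $z$ and $L_{n+1}$ be given by Proposition~\ref{step}, with $B=\emptyset$. Then $g\prec z$, and $f+kz\prec0$ whenever $f\in F$ and $k<0$. Together with condition (ii) of that proposition, this shows that $z$ is an upper bound of $A$ in $L_{n+1}$ which is free for $(F,k_0)$.

We have $H=\bigcup L_n$. Put $H^+=\bigcup L_n^+$. Then $H^+$ generates $H$ and $H^+\cap L_n=L_n^+$ for all $n$. Hence $H$ is an extension of $G$, and the free upper bounds found above remain free in $H$. If $a_i<b_j$ in $H$ for $i,j=1,2$, the same inequalities hold in some $L_n$, so an interpolant is added at a later stage. As the case where some $a_i$ equals some $b_j$ is trivial, $H$ is Riesz.
\end{proof}

\begin{theor}\label{main}
Let $G$ be a torsion-free simple ordered group of finite rank which is not Riesz, and let $H$ be a group with $G\subseteq H\subseteq G\otimes\Q$. The following are equivalent:
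\begin{enumerate}
\item $G^+$ extends to a Riesz cone on $H$.
\item $H$ has strict interpolation and $\delta(G,H)=0$.
\item $G^+$ extends to a Riesz cone on $H$ that has free upper bounds.
\end{enumerate}
\end{theor}

\begin{proof}
Proposition~\ref{necessary} gives (i)$\Rightarrow$(ii). Lemma~\ref{inherit} and Proposition~\ref{limit} give (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is trivial.
\end{proof}

If we are free to choose $H$, the rank need not be finite and the criterion simplifies. We use three facts from \cite{POAG}. The state space of a Riesz group with order-unit is a Choquet simplex (Theorem 10.17). The continuous affine functions on a Choquet simplex have interpolation (Theorem 11.4). The rational span of the image of $G$ is uniformly dense in $\Aff(S(G,u))$ (Theorem 7.9).

\begin{theor}\label{hull}
Let $G$ be a countable torsion-free simple ordered group which is not Riesz. The following are equivalent:
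\begin{enumerate}
\item $G$ order-embeds into a torsion-free simple Riesz group $H$ with $H/G$ a torsion group.
\item $G$ is not divisible and $S(G,u)$ is a Choquet simplex.
\item $G^+$ extends to a Riesz cone on $G\otimes\Q$ that has free upper bounds.
\end{enumerate}
\end{theor}

\begin{proof}
(i)$\Rightarrow$(ii). We may regard $H$ as an extension of $G$. Since $H\neq G$, the group $G$ is not divisible. Each state of $G$ extends uniquely to an additive map on $H$, and this map is positive because every element of $H^+$ has a multiple in $G^+$. So $S(G,u)$ is affinely homeomorphic to the simplex $S(H,u)$.

(ii)$\Rightarrow$(iii). Denote by $\hat x$ the affine function on $S(G,u)$ defined by $x$ in $V$. If $a_i\prec b_j$ in $V$, compactness gives $\varepsilon>0$ with $\hat a_i+\varepsilon\leq\hat b_j-\varepsilon$ for all $i,j$. Interpolate a continuous affine function, and approximate it within $\varepsilon/2$ by some $\hat c$ with $c$ in $V$. Then $a_i\prec c\prec b_j$. Thus $V$ has strict interpolation.

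Choose a prime $p$ with $pG\neq G$, and let $L$ be an extension with $L/G$ finite. If $pL=L$, then $L/G$ has no $p$-torsion, and it follows that $pG=G$. So there is $v$ in $L\setminus pL$. Take $m$ with $|v|\leq_Lmu$. The element $v/p^n$ has order $p^n$ modulo $L$, whence $\delta(L,V)\leq m/p^n$ for all $n$. Now apply Proposition~\ref{limit}.

The implication (iii)$\Rightarrow$(i) is trivial.
\end{proof}

We close this section by finding the pairs of groups of rank one for which the cone plays no role. There is no loss of generality in assuming that $1\in G$.

\begin{corol}\label{pairs}
Let $\Z\subseteq G\subseteq H\subseteq\Q$ be groups. Every simple cone on $G$ extends to a Riesz cone on $H$ if and only if one of the following holds:
\begin{enumerate}
\item $pH=H$ and $pG\neq G$ for some prime $p$.
\item $1/p\in H\setminus G$ for infinitely many primes $p$.
\end{enumerate}
In that case the Riesz cone can be chosen to have free upper bounds.
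\end{corol}

\begin{proof}
Under either condition $H$ is not cyclic. Given a simple cone on $G$, we may assume that $u\in\N$. If (i) holds, the elements $v/p^n$, for a fixed $v$ in $G\setminus pG$, show that $\delta(G,H)=0$. If (ii) holds, then $u/p$ belongs to $H$ and has order $p$ modulo $G$ for infinitely many $p$, and again $\delta(G,H)=0$. Lemma~\ref{inherit} and Proposition~\ref{limit} give the required cone.

Suppose that both conditions fail. Put $n_G(p)=\sup\{k\mid p^{-k}\in G\}$, and similarly for $H$. Let $T$ be the set of primes with $n_G(p)<n_H(p)$. Then $n_H(p)<\infty$ for $p$ in $T$, and $T_0=\{p\in T\mid n_G(p)=0\}$ is finite. For $x$ in $G$, let $\rho(x)=2\prod p^{n_H(p)}$, where $p$ runs over the primes in $T$ that either lie in $T_0$ or do not exceed some prime factor of the denominator of $x$. In the rest of this proof, undecorated inequalities refer to the usual order of $\Q$. We have $\rho(x+y)\leq\max\{\rho(x),\rho(y)\}$, and $\rho(k\pm x)=\rho(x)$ for $k$ in $\Z$. Hence
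\[
G^+=\{0\}\cup\{x\in G\mid x\geq\rho(x)\}
\]
is a submonoid that generates $G$, and so it is a simple cone. Its non-zero elements are at least $2$, and $\pm1\notin G^+$. By Lemma~\ref{small}, it is not Riesz. Take $u=\rho(0)$.

Let $h\in H$ have order $N$ modulo $G$, with $|Nh|\leq_Gmu$. A prime $p$ that divides $N$ lies in $T$, and its exponent in $N$ is at most $n_H(p)$. Also, the $p$-adic valuation of $Nh$ is $-n_G(p)$, so that $p$ divides the denominator of $Nh$ unless $p\in T_0$. Therefore $N\leq\rho(Nh)$. The two elements $mu\pm Nh$ lie in $G^+$ and add up to $2mu$. One of them is non-zero, whence $\rho(Nh)\leq2mu$. Thus $\delta(G,H)\geq1/(2u)$, and $G^+$ does not extend, by Proposition~\ref{necessary}.
\end{proof}

For instance, let $G$ and $H$ consist of the rationals with square-free and cube-free denominators respectively. Then $G$ has infinite index in $H$, and yet some simple cone on $G$ has no Riesz extension to $H$.

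\section{A universal wild example}

The aim of this section is to determine which countable semigroups can be made out of unbounded intervals, and to show that a single cone contains all of them.

Let $H$ be a simple ordered group. An \emph{interval} is a non-empty, upward directed subset $X$ of $H^+$ which is hereditary in $H^+$. The sum $X+Y$ consists of the positive elements that lie below some $x+y$, with $x$ in $X$ and $y$ in $Y$. We say that $X$ is \emph{unbounded} if for each $g$ in $H$ there is $x$ in $X$ with $g\prec x$. By compactness, this means that $\sup s(X)=\infty$ for every state $s$, which is the notion used in \cite{OPP}. The unbounded intervals form a semigroup $U(H)$, ordered by inclusion.

\begin{defi}
An \emph{admissible semigroup} is a commutative semigroup $\cS$ with a translation invariant partial order and a greatest element $\infty$, such that:
\begin{enumerate}
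\item $x\leq x+y$ for all $x,y$.
\item If $nx\leq y$ for all $n$ in $\N$, then $y=\infty$.
\end{enumerate}
An \emph{embedding} of $\cS$ into $U(H)$ is an additive map $x\mapsto I_x$ such that $I_\infty=H^+$, and $I_x\subseteq I_y$ if and only if $x\leq y$.
\end{defi}

Every unbounded interval contains an order-unit. Hence $U(H)$ is admissible, and so is any subsemigroup that contains $H^+$. There is no other restriction.

\begin{theor}\label{universal}
Let $H$ be a countable torsion-free simple ordered group with free upper bounds. Then every countable admissible semigroup $\cS$ embeds into $U(H)$. Given a decreasing sequence $(y_n)$ in $\cS$, the embedding can be chosen so that
\begin{equation}\label{meet}
\bigcap_nI_{y_n}=\{0\}\cup\bigcup\{I_x\mid x\leq y_n\text{ for all }n\}\,.
\end{equation}
\end{theor}

\begin{proof}
Let $\cS_0$ be obtained from $\cS$ by adjoining a zero, as a least element. For a finite subset $T$ of $H^+\times\cS$, let $\langle T\rangle$ be the submonoid of $H^+\times\cS_0$ that it generates. A \emph{condition} consists of such a set $T$ and a finite subset $E$ of $H^+\times(\cS\setminus\{\infty\})$, subject to the following requirement:
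\begin{equation}\label{consistent}
\text{if }(a,y)\in E,\ (g',x')\in\langle T\rangle\text{ and }x'\leq y,\text{ then }a\not\leq g'\,.
\end{equation}
A pair $(g,x)$ in $T$ is a promise that $g\in I_x$, and a pair $(a,y)$ in $E$ is a promise that $a\notin I_y$.

If $x\in\cS$ and $y\neq\infty$, then $kx\leq y$ for only finitely many $k$. Consequently, only finitely many elements of $\langle T\rangle$ have their second coordinate below $y$.

We describe five ways of enlarging a condition. In (b), (c) and (d) we use the following notation. Let $Y$ be the set of second coordinates of $E$, to which we add $y_0$ in case (d). Put
\begin{align*}
\Gamma&=\{g'\mid(g',x')\in\langle T\rangle\text{ for some }x'\text{ below a member of }Y\}\,,\\
F&=\{g'-a\mid g'\in\Gamma,\ a\text{ a first coordinate of }E\}\,.
\end{align*}
These sets are finite. Choose $k_0$ in $\N$ such that $kx\leq y$ implies $k\leq k_0$, for every $y$ in $Y$ and each of the elements $x$ of $\cS$ named in the step.

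\smallskip
(a) \emph{If $(g,x)\in\langle T\rangle$ and $x\leq x_1\in\cS$, we may add $(g,x_1)$ to $T$. We may also add $(g,\infty)$ for any $g$ in $H^+$.}

In the first case, each element of the new monoid is obtained from an element of $\langle T\rangle$ by increasing the second coordinate. In the second, all new elements have second coordinate $\infty$. So \eqref{consistent} is preserved.

\smallskip
(b) \emph{If $(g_1,x),(g_2,x)\in T$ and $g\in H$, we may add to $T$ a pair $(z,x)$ with $g_1,g_2\leq z$ and $g\prec z$.}

Let $z\succ g$ be an upper bound of $\{g_1,g_2\}$ which is free for $(F,k_0)$. If \eqref{consistent} fails, there are $(a,y)$ in $E$, $(g',x')$ in $\langle T\rangle$ and $k\geq0$ with $a\leq g'+kz$ and $x'+kx\leq y$. Then $g'-a\in F$ and $k\leq k_0$. By freeness, $a\leq g'+k_1g_1+k_2g_2$ for some $k_1,k_2\geq0$ with $k_1+k_2=k$. But $(g'+k_1g_1+k_2g_2,\,x'+kx)$ belongs to $\langle T\rangle$, a contradiction.

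\smallskip
(c) \emph{If $x_1,x_2\in\cS$ and $(g,x_1+x_2)\in T$, we may add to $T$ pairs $(z_1,x_1)$ and $(z_2,x_2)$ with $g\leq z_1+z_2$.}

Let $z_1$ be an upper bound of $\{0\}$ which is free for $(F_1,k_0)$, and then let $z_2$ be an upper bound of $\{0,g-z_1\}$ which is free for $(F_2,k_0)$, where
\[
F_1=F+\{0,g,\dots,k_0g\}\,,\qquad F_2=F+\{0,z_1,\dots,k_0z_1\}\,.
\]
Suppose that $a\leq g'+kz_1+lz_2$ and $x'+kx_1+lx_2\leq y$, with $(a,y)$ in $E$ and $(g',x')$ in $\langle T\rangle$. Then $g'-a\in F$ and $0\leq k,l\leq k_0$. Freeness of $z_2$ gives $j$ with $0\leq j\leq l$ and
\[
(g'-a+jg)+(k-j)z_1\geq0\,.
\]
Freeness of $z_1$ now gives $j\leq k$ and $a\leq g'+jg$. The pair $(g'+jg,\,x'+j(x_1+x_2))$ belongs to $\langle T\rangle$, and its second coordinate is below $y$ because $j\leq k,l$. This contradicts \eqref{consistent}.

\smallskip
(d) \emph{If $x\not\leq y_0$ in $\cS$, we may add $(z,x)$ to $T$ and $(z,y_0)$ to $E$, for some $z$.}

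Notice that $y_0\neq\infty$. Let $z$ be an upper bound of $\{0\}$ which is free for $(F\cup\Gamma,k_0)$. For an old pair $(a,y)$, the inequalities $a\leq g'+kz$ and $x'+kx\leq y$ would give $a\leq g'$ and $x'\leq y$, which is excluded. For the new pair, $x'+kx\leq y_0$ forces $k=0$ and $g'\in\Gamma$. Then $z\not\leq g'$ by freeness.

\smallskip
(e) \emph{Let $g\in H^+$, and assume that some $y_n\neq\infty$. Either we may add some $(g,y_n)$ to $E$, or there is $(g',x')$ in $\langle T\rangle$ with $g\leq g'$ and $x'\leq y_n$ for all $n$.}

Indeed, if the first alternative fails, then for each large $n$ there is $(g',x')$ in $\langle T\rangle$ with $g\leq g'$ and $x'\leq y_n$. Only finitely many pairs are involved, so one of them works for infinitely many $n$, and hence for all $n$.

\smallskip
There are countably many instances of these steps. List each of them infinitely often. Starting from $T=E=\emptyset$, carry out each instance in turn whenever it applies to the current condition. Let $T_\infty$ and $E_\infty$ be the unions of the resulting sets, and define
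\[
I_x=\{h\in H^+\mid h\leq g\text{ for some }g\text{ with }(g,x)\in T_\infty\}\,.
\]
By (a), we have $(0,x)\in T_\infty$, $I_\infty=H^+$, $I_x\subseteq I_y$ if $x\leq y$, and $I_x+I_y\subseteq I_{x+y}$. By (b), each $I_x$ is an unbounded interval. By (c), $I_{x+y}\subseteq I_x+I_y$. By \eqref{consistent}, $a\notin I_y$ for every $(a,y)$ in $E_\infty$. Hence (d) shows that $I_x\not\subseteq I_y$ if $x\not\leq y$.

Finally, \eqref{meet} is trivial if all $y_n=\infty$. Otherwise, let $g$ belong to every $I_{y_n}$. Then the second alternative in (e) must have occurred for $g$. If $x'=0$, then $g=g'=0$. If not, $g\in I_{x'}$ by (a). The reverse inclusion is clear.
\end{proof}

Thus every cone with free upper bounds obtained in Section~3 contains all countable admissible semigroups. We record the case of rank one.

\begin{corol}\label{rankone}
Every non-cyclic subgroup $H$ of $\Q$ has a Riesz cone for which every countable admissible semigroup embeds into $U(H)$. For $H=\Q$, this cone can be chosen to extend any given simple cone on any proper subgroup.
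\end{corol}

\begin{proof}
We may assume that $1\in H$. Since $H$ is not cyclic, the pair $\Z\subseteq H$ satisfies one of the conditions of Corollary~\ref{pairs}. After rescaling, so does the pair $G\subseteq\Q$ for any non-zero proper subgroup $G$. Apply Theorem~\ref{universal}.
\end{proof}

As an illustration, we recover the wild intervals of \cite{OPP} with no coprimality assumption, and with control over their intersection.

\begin{corol}\label{chains}
Let $H$ be as in Theorem~\ref{universal}. There are decreasing sequences $(D_n)$ and $(D_n')$ of unbounded intervals such that:
\begin{enumerate}
\item Each of the equalities $tD_n=H^+$ and $tD_n'=H^+$ holds if and only if $t\geq n$.
\item $D_{n+1}$ is a summand of $D_n$, and $\bigcap D_n=\{0\}$.
\item $D=\bigcap D_n'$ is an unbounded interval, and $tD\neq H^+$ for all $t$ in $\N$.
\end{enumerate}
\end{corol}

\begin{proof}
With addition truncated at $1$, the interval $(0,1]$ is an admissible semigroup. So is $(0,1]^{\N}$, with pointwise addition and order. For $(D_n)$, apply Theorem~\ref{universal} to $\Q\cap(0,1]$ and $y_n=1/n$. For $(D_n')$, apply it to the subsemigroup of $(0,1]^{\N}$ generated by the functions $y(j)=1/j$ and $y_n(j)=\max\{1/n,1/j\}$. Here $y$ is the infimum of the $y_n$, and no multiple of $y$ is the constant $1$.
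\end{proof}

At the end of \cite[Section 3]{OPP} it is left open whether the intersection of a chain of this kind is an unbounded interval. Corollary~\ref{chains} shows that both answers occur, even within one group. It says nothing about the particular chain constructed there.

\section{Reduction to rank one}

So far we have embedded countable semigroups of intervals. In this section we transfer whole semigroups of intervals, up to isomorphism, to groups of rank one. Call an interval \emph{soft} if it has no greatest element. For non-zero intervals in a simple group this agrees with the usual notion. Every unbounded interval is soft, and the intervals that are not soft are those of the form $[0,x]$. We write $\Soft(K)$ for the semigroup of soft intervals of $K$, ordered by inclusion.

Fix a non-atomic simple Riesz group $K$, which may have torsion. A sequence $(c_k)$ in $K$ is \emph{Cauchy} if, for each $e>0$, we have $|c_k-c_l|\leq e$ for all large $k,l$. Let $\wh K$ be the group of Cauchy sequences, where two are identified if they eventually agree. Declare $(c_k)>0$ if there is $e>0$ in $K$ with $c_k\geq e$ for all large $k$. This makes $\wh K$ an ordered group, which contains $K$ as the constant sequences. Every element of $\wh K$ is bounded by elements of $K$, and every $c>0$ lies above some $e>0$ in $K$. So $\wh K$ is simple.

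A subgroup $L$ of $\wh K$ is \emph{dense} if for each $c$ in $\wh K$ and each $e>0$ in $K$ there is $x$ in $L$ with $|x-c|\leq e$. By Lemma~\ref{small}, $K$ is dense.

\begin{lem}\label{dense}
Every dense subgroup $L$ of $\wh K$, with the induced order, is a simple Riesz group. Moreover, there is an isomorphism of ordered semigroups $\Soft(L)\cong\Soft(K)$ that carries $U(L)$ onto $U(K)$.
\end{lem}

\begin{proof}
Let $a_i<b_j$ in $\wh K$ for $i,j=1,2$. We claim that $a_i<x<b_j$ for some $x$ in $L$. Choose $e>0$ in $K$ with $8e\leq b_j-a_i$ for all $i,j$, and $a_i',b_j'$ in $K$ with $|a_i'-a_i|\leq e$ and $|b_j'-b_j|\leq e$. There is $t$ in $K$ with $a_i'+3e\leq t\leq b_j'-3e$. Any $x$ in $L$ with $|x-t|\leq e$ proves the claim. It follows that $L$ is Riesz, simple, and cofinal in $\wh K$.

For $X$ in $\Soft(L)$, let $\wh X$ be the hereditary subset of $\wh K^+$ generated by $X$. This is a soft interval, and $\wh X\cap L=X$. Conversely, let $Y\in\Soft(\wh K)$. Any two elements of $Y$ lie strictly below a third, so by the claim they lie strictly below an element of $Y\cap L$. Hence $Y\cap L$ is a soft interval of $L$ that is cofinal in $Y$. Thus $X\mapsto\wh X$ is an order-isomorphism from $\Soft(L)$ onto $\Soft(\wh K)$. It is additive by the definition of the sum, and $X$ is unbounded exactly when $\wh X$ is, because $L$ is cofinal. The same applies to $K$ in place of $L$.
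\end{proof}

It remains to find dense subgroups of rank one. The next lemma produces an approximate root of one element that has a multiple close to another.

\begin{lem}\label{root}
Suppose that $K$ has a unique state $s$. Let $\cN$ be an infinite subset of $\N$, totally ordered by divisibility. Let $v,t,d\in K$, with $s(v)>0$ and $d>0$. Then there are $N$ in $\cN$, $j$ in $\Z$ and $h$ in $K$ such that
\[
s(h)>0\,,\qquad|Nh-v|\leq d\,,\qquad|jh-t|\leq d\,.
\]
\end{lem}

\begin{proof}
After decreasing $d$ we may assume that $s(d)<s(v)$, so that the first inequality will follow from the second. Take $e>0$ with $2e\leq d$, and $N_1$ in $\cN$ with $2s(v)/N_1<s(e)$. By Lemma~\ref{division}, there is $f$ with $|v-N_1f|\leq e$. Then $0<s(f)<s(e)$. Hence there is an integer $i$ such that $t'=t-if$ satisfies $|s(t')|<s(e)$.

Since $s$ is the only state, each of the elements $w=e\pm t'$ has a multiple $m_0w$ which is an order-unit. Dividing $m$ by $m_0$ with remainder, we see that $mw\geq\pm f$ for all large $m$. Therefore $|f-mt'|\leq me$ for all large $m$. Fix such an $m$ for which $N=N_1m$ belongs to $\cN$.

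Choose $d'>0$ with $(N_1+|i|)d'\leq e$. By Lemma~\ref{division}, there is $y$ with $|y|\leq e$ and $|f-mt'-my|\leq d'$. Put $h=t'+y$ and $j=im+1$. Then $|mh-f|\leq d'$, and
\[
Nh-v=N_1(mh-f)+(N_1f-v)\,,\qquad jh-t=i(mh-f)+y\,.
\]
Both elements lie between $-2e$ and $2e$.
\end{proof}

\begin{theor}\label{reduction}
Let $K$ be a countable non-atomic simple Riesz group with a unique state, and let $H$ be any non-cyclic subgroup of $\Q$. Then $H$ has a Riesz cone for which $\Soft(H)\cong\Soft(K)$ as ordered semigroups, by an isomorphism that carries $U(H)$ onto $U(K)$.
\end{theor}

\begin{proof}
We may assume that $H=\bigcup n_l^{-1}\Z$, where $1=n_0<n_1<\cdots$ and $n_l\mid n_{l+1}$. By Lemma~\ref{small} and countability, there are $e_k>0$ in $K$ with $2e_{k+1}\leq e_k$, such that every $e>0$ lies above some $e_k$. Let $(t_k)$ list each element of $K$ infinitely often.

We construct a subsequence $(b_k)$ of $(n_l)$, homomorphisms $\varphi_k\colon b_k^{-1}\Z\to K$ with $s(\varphi_k(1/b_k))>0$, and increasing finite sets $F_k\subset b_k^{-1}\Z$ with $1/b_k\in F_k$, such that:
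\begin{itemize}
\item[(a)] $|\varphi_{k+1}(x)-\varphi_k(x)|\leq e_k$ for all $x$ in $F_k$.
\item[(b)] $|\varphi_{k+1}(x_k)-t_k|\leq e_k$ for some $x_k$ in $F_{k+1}$.
\end{itemize}
Start with $b_0=1$, $\varphi_0(1)=e_0$ and $F_0=\{1\}$. Given the $k$-th stage, let $R$ be the largest absolute value of the integers $b_kx$, for $x$ in $F_k$, and choose $d>0$ with $Rd\leq e_k$. Apply Lemma~\ref{root} to $v=\varphi_k(1/b_k)$, $t=t_k$ and $\cN=\{n_l/b_k\mid n_l>b_k\}$. Put $b_{k+1}=Nb_k$, $\varphi_{k+1}(1/b_{k+1})=h$, $x_k=j/b_{k+1}$ and $F_{k+1}=F_k\cup\{1/b_{k+1},x_k\}$. Then (a) and (b) hold.

By (a), $|\varphi_l(x)-\varphi_k(x)|\leq2e_k$ whenever $x\in F_k$ and $l\geq k$. Every $x$ in $H$ is an integer multiple of some $1/b_k$, so the sequence $(\varphi_l(x))_l$ is defined for large $l$ and is Cauchy. We obtain a homomorphism $\varphi\colon H\to\wh K$. By (a) and (b), $|\varphi_l(x_k)-t_k|\leq2e_k$ for all $l>k$, whence $|\varphi(x_k)-t_k|\leq3e_k$ in $\wh K$. As $K$ is dense, so is $\varphi(H)$.

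In particular $\varphi(H)$ contains non-zero positive elements, so it is not a torsion group. Since every proper quotient of $H$ is a torsion group, $\varphi$ is injective. Put $H^+=\varphi^{-1}(\wh K^+)$ and apply Lemma~\ref{dense}.
\end{proof}

Conversely, a non-cyclic simple Riesz group of rank one is countable, is non-atomic and has a unique state. So Theorem~\ref{reduction} describes exactly the semigroups of soft intervals that occur in such groups, and shows that the underlying subgroup of $\Q$ puts no restriction on them.

\section{Final comments and remarks}

Finite rank enters the proof of Theorem~\ref{main} only through countability and Lemma~\ref{inherit}. For groups of countably infinite rank, Proposition~\ref{necessary} gives necessary conditions and Proposition~\ref{limit} gives sufficient ones. They are enough for Theorem~\ref{hull}, but we have no exact criterion for a prescribed $H$.

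Our results are purely order-theoretic, and do not settle the realization question raised in \cite[Problem 7.1]{OPP}. For the groups obtained here, it takes the following form.

\begin{probl}
Let $H$ be one of the ordered groups in Corollary~\ref{rankone}. Is $H$ the ordered $K_0$ group of a simple separable $C^*$-algebra with real rank zero and stable rank one?
\end{probl}

For such an algebra $A$, the description of projections by intervals in \cite{K0Good} and \cite{Perera} would place every countable admissible semigroup inside the monoid of projection classes of the multiplier algebra of $A\otimes\mathbb{K}$. A positive answer would also provide a simple $C^*$-algebra of real rank zero without strict comparison. The existence of such an algebra is recorded as an open problem in \cite[Section 1.3]{ABCPV}.

\end{document}
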